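# BALANCED GROUPS AND QUOTIENTS OF UNITARY GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Gao and Pestov proved that every abelian Polish group is a quotient of an abelian group of unitary operators. We show that this fails when "abelian" is replaced on both sides by "having a compatible bi-invariant metric". Thus Kechris's question on quotients of unitary groups has a negative answer within that class. In particular, the groups of finite type in the sense of Popa do not cover it.

The Hamiltonian group of any symplectic manifold, completed in Hofer's metric, is a counterexample. For a closed manifold this group has no nontrivial continuous unitary representation. The main tool is a sharp inequality for unitary groups generated by finitely many subgroups.

2020 *Mathematics Subject Classification.* Primary 22A25, 54H11; Secondary 22A05, 22D55, 53D05.

## 1. INTRODUCTION

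A topological group is *unitarily representable* if it is isomorphic to a subgroup of the unitary group of a Hilbert space with the strong operator topology. Many groups are not: Herer and Christensen [HC75] found abelian Polish groups whose continuous unitary representations are all trivial. Such defects can disappear when a group is replaced by a larger one mapping onto it. Kechris asked whether every Polish group is a quotient of a closed subgroup of $U(\ell^2)$; see [GP03, Pes06]. Gao and Pestov [GP03] proved this for abelian groups, with a covering group that is again abelian. Uspenskij [Usp08] later showed that all free abelian topological groups are unitarily representable.

The next class to consider is that of *balanced* (or SIN) groups, whose identity has a basis of conjugation-invariant neighbourhoods. A metrizable group is balanced exactly when it has a compatible bi-invariant metric. There is a rich supply of possible covers here. The unitary group of a finite von Neumann algebra is balanced and unitarily representable, and its Polish subgroups are Popa's groups of *finite type* [Pop07]. Ando, Matsuzawa, Thom and Törnquist [AMTT20] constructed further balanced, unitarily representable Polish groups.

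Is every balanced Polish group a quotient of a balanced, unitarily representable one? We have not found this balanced form of Kechris's question posed separately in print, and our results do not address covers that are not balanced. We answer it in the negative, with a familiar group as the counterexample.

**Theorem A.** *Let $M$ be a connected symplectic manifold of positive dimension, without boundary. Let $\Gamma$ be the completion, in Hofer's metric, of the group of compactly supported Hamiltonian diffeomorphisms of $M$. Then $\Gamma$ is a balanced Polish group with the following properties.*

(1) *$\Gamma$ is not a quotient of any balanced, unitarily representable group. In particular, it is not a quotient of a group of finite type.*

(2) *If $M$ is closed, then every continuous unitary representation of $\Gamma$ is trivial.*

Statements like (2) do not imply (1), as the abelian examples show. To prove (1) we need an obstruction that can be lifted to an arbitrary balanced cover, in which none of the relations of $\Gamma$ need hold. It comes from the next theorem, where no topology on the group is involved.

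**Theorem B.** *Let $G$ be a group of unitary operators on a Hilbert space $\mathcal H$, generated by subgroups $V_1,\dots,V_k$, and let $\mathcal H^G$ be the subspace of invariant vectors. For $\xi\in\mathcal H$ put*

$$\delta_i:=\sup\{\|vg\xi-g\xi\| : v\in V_i,\ g\in G\}.$$

*Then*

$$\operatorname{dist}(\xi,\mathcal H^G)^2\le\tfrac12\sum_{i=1}^k\delta_i^2 .$$

*Consequently $\|g\xi-\xi\|^2\le 2\sum_i\delta_i^2$ for all $g\in G$.*

The point is that the bound does not depend on the number of factors needed to write $g$ as a product of elements of the $V_i$. In a balanced, unitarily representable group, two small subgroups must therefore generate a small subgroup. In a finite von Neumann algebra this reflects the inequality $\tau(p\vee q)\le\tau(p)+\tau(q)$ for projections, but Theorem B needs no trace. The constant $\frac12$ is attained by $\mathbb Z^k$ acting coordinatewise on a direct sum of $k$ copies of $\ell^2(\mathbb Z)$.

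Small subgroups do not usually lift to small subgroups. We will see, however, that a one-parameter subgroup which is *reversed by a small element* has approximate small lifts, given by explicit words. This is enough for Theorem A. A second counterexample, which uses no symplectic topology, appears in Proposition 8.

The proof of Theorem B depends on the inner product, and both counterexamples are far from commutative. This leaves two questions.

**Question 1.** *Is every balanced Polish group a quotient of a balanced group of linear isometries of a reflexive Banach space, with the strong operator topology?*

**Question 2.** *Is every solvable balanced Polish group a quotient of a group of finite type?*

## 2. THE METRIC VIEWPOINT

By a *quotient* of a topological group we mean its image under a continuous open homomorphism. Neighbourhoods are always neighbourhoods of the identity, and continuity of representations refers to the strong operator topology.

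A *length* on a group $G$ is a function $\ell:G\to[0,\infty)$ with

$$\ell(1)=0,\qquad \ell(g^{-1})=\ell(g)=\ell(hgh^{-1}),\qquad \ell(gh)\le\ell(g)+\ell(h).$$

It is a *norm* if it vanishes only at the identity. The pseudometric $d(g,h):=\ell(g^{-1}h)$ is bi-invariant and satisfies

$$d(g^j,h^j)\le |j|\,d(g,h),\qquad d(bgb^{-1},g)\le 2\ell(b). \tag{$*$}$$

The completion of a group with respect to a norm is again a group with a norm.

Our main example is the group $\operatorname{Ham}(M)$ of time-one maps $\phi_H^1$ of the flows $\phi_H^t$ of compactly supported Hamiltonians $H:[0,1]\times M\to\mathbb R$. Writing $\operatorname{osc}$ for maximum minus minimum, Hofer's length is

$$\|\phi\|:=\inf\Big\{\int_0^1\operatorname{osc}H_t\,dt:\ \phi_H^1=\phi\Big\}.$$

It is a norm, by Hofer [Hof90] for $\mathbb R^{2d}$ and by Lalonde and McDuff [LM95] for every symplectic manifold. We will use the standard formulas

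$$\psi\phi_H^t\psi^{-1}=\phi^t_{H\circ\psi^{-1}},\qquad d(\phi_H^1,\phi_K^1)\le\int_0^1\operatorname{osc}(H_t-K_t)\,dt, \tag{$\dagger$}$$

for which see [Pol01]. The second shows that Hamiltonian flows are continuous paths and that $\operatorname{Ham}(M)$ is separable. Its completion is thus a balanced Polish group. For closed connected $M$, Banyaga [Ban78] proved that $\operatorname{Ham}(M)$ is a simple group.

We now describe the obstruction. For $m\ge1$ consider the word

$$u_m(b,s):=\big((sb^2)^m(bsb)^{-m}\big)^2 .$$

This is the square of $(xy)^m(yx)^{-m}$ at $x=sb$, $y=b$. The latter word is the building block of Nie's elements of free groups whose squares have unexpectedly small conjugation-invariant norm [Nie14, Section 5]; see also [KLN26].

**Definition 3.** A topological group satisfies the *joining law* if for every neighbourhood $U$ there is a neighbourhood $V$ with the following property. For every group word $w$ in two variables there is a neighbourhood $W$ such that

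$$w\big(u_m(b,s),\,u_m(b',s')\big)\in U$$

for all $b,b'\in V$, all $s,s'\in W$ and all $m\ge1$.

The order of the quantifiers matters: $V$ is independent of $w$, and $W$ is independent of $m$. In an abelian group the words $u_m$ are trivial, so the law imposes no condition there.

**Theorem 4.** *Every balanced, unitarily representable group satisfies the joining law.*

Say that $b$ *reverses* a one-parameter subgroup $\lambda$ if $b\lambda(t)b^{-1}=\lambda(-t)$ for all $t\in\mathbb R$.

**Definition 5.** A *reversing system* in a topological group $\Gamma$ consists, for every $N\ge1$, of continuous one-parameter subgroups $\lambda_N,\lambda'_N$, elements $b_N,b'_N$ reversing them respectively, and a word $w_N$ in two variables. We require that

(i) $b_N\to1$ and $b'_N\to1$; and

(ii) some neighbourhood contains none of the elements $w_N(\lambda_N(1),\lambda'_N(1))$.

**Proposition 6.** *Let $\Gamma$ have a reversing system, and let $\pi:G\to\Gamma$ be a continuous homomorphism. Suppose that for every neighbourhood $V$ in $G$,*

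(a) *$\pi(V)$ contains $b_N$ and $b'_N$ for all large $N$; and*

(b) *for each $N$, $\pi(V)$ contains $\lambda_N(\frac1{4m})$ and $\lambda'_N(\frac1{4m})$ for all large $m$.*

*Then $G$ does not satisfy the joining law. This applies whenever $\pi$ is open.*

It remains to find such systems.

**Proposition 7.** *For $M$ as in Theorem A, the group $\operatorname{Ham}(M)$ has a reversing system in which the elements $w_N(\lambda_N(1),\lambda'_N(1))$ converge to some $\kappa\in\operatorname{Ham}(M)\smallsetminus\{1\}$.*

## 3. FURTHER RESULTS

Theorem A relies on the nondegeneracy of Hofer's metric, which is a deep fact. A counterexample can also be built by hand. Let $D=\mathbb R\rtimes\mathbb Z_2$ be the isometry group of the line. Give the translation by $t$ the norm $\min\{1,|t|\}$, and give every reflection the norm $1$.

**Proposition 8.** *There is a norm $\nu$ on the free product $D*D$, extending the given norm on both factors, such that the direct sum $\bigoplus_{N\ge1}(D*D)$ with the norm*

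$$\|(g_N)_N\|:=\max_N \nu(g_N)/N$$

*has a reversing system. Its completion is a balanced Polish group which is not a quotient of any balanced, unitarily representable group.*

Norms on free products were constructed by Slutsky [Slu14], extending Graev's metrics on free groups [Gra48]. We will use a description of this construction by non-crossing partitions and verify directly what we need.

Some balanced Polish groups are *surjectively universal*, meaning that every balanced Polish group is a quotient of them. The completion of the free group over the Baire space in the Graev metric is one [SPW95]; see also [DG07]. Either counterexample immediately gives the following.

**Corollary 9.** *No surjectively universal balanced Polish group is unitarily representable.*

Uspenskij's theorem also has no balanced analogue. For a Tychonoff space $X$, let $F_b(X)$ denote the free balanced topological group on $X$. Every continuous map from $X$ to a balanced group extends to a continuous homomorphism on $F_b(X)$.

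**Theorem 10.** *If $X$ contains a nontrivial convergent sequence, then $F_b(X)$ is not unitarily representable. In particular, for metrizable $X$, the group $F_b(X)$ is unitarily representable if and only if $X$ is discrete.*

Theorem B has consequences for discrete groups as well. In the terminology of [BHV08], part (1) below says that $Q$ is a Kazhdan set.

**Corollary 11.** *Let a group $G$ be generated by subgroups $V_1,\dots,V_k$, and let $Q$ be the union of all their conjugates.*

(1) *If a unitary representation $\rho$ of $G$ has no nonzero invariant vector, then $\sup_{q\in Q}\|\rho(q)\xi-\xi\|\ge\sqrt{2/k}$ for every unit vector $\xi$.*

(2) *If $G$ acts by affine isometries on a Hilbert space, and every element of $Q$ moves a point $p$ by at most $R$, then the orbit of $p$ has diameter at most $\sqrt{2k}\,R$.*

## 4. PROOFS

We start with Theorem B, for which we recall a form of the mean ergodic theorem.

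**Lemma 12.** *Let $V$ be a group of unitary operators on $\mathcal H$, and let $\zeta\perp\mathcal H^V$. Then $\inf_{v\in V}\operatorname{Re}\langle v\zeta,\theta\rangle\le0$ for every $\theta\in\mathcal H$.*

*Proof.* The unique vector of least norm in the closed convex hull of $V\zeta$ is $V$-invariant. It is also orthogonal to $\mathcal H^V$, so it is zero. Hence no continuous real linear functional has a positive lower bound on $V\zeta$. □

*Proof of Theorem B.* Let $P_i$ be the orthogonal projection onto $\mathcal N_i:=(\mathcal H^{V_i})^\perp$. This subspace is $V_i$-invariant, and

$$v\eta-\eta=vP_i\eta-P_i\eta\qquad\text{for } v\in V_i,\ \eta\in\mathcal H.$$

By Lemma 12 with $\zeta=\theta=P_i\eta$, we have $\sup_{v\in V_i}\|v\eta-\eta\|^2\ge2\|P_i\eta\|^2$. So $\|P_ig\xi\|^2\le\delta_i^2/2$ for all $g\in G$, and it suffices to prove

$$\operatorname{dist}(\xi,\mathcal H^G)^2\le\sup_{g\in G}\sum_{i=1}^k\|P_ig\xi\|^2. \tag{$\ddagger$}$$

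Both sides are squares of continuous seminorms in $\xi$ that vanish on $\mathcal H^G$. The orthogonal complement of the algebraic sum $\mathcal N_1+\dots+\mathcal N_k$ is $\bigcap_i\mathcal H^{V_i}=\mathcal H^G$, so this sum is dense in $(\mathcal H^G)^\perp$. We may therefore assume that $\xi$ lies in it. The left side of (‡) is then $\|\xi\|^2$, and

$$\mu:=\inf\Big\{\sum_i\|\eta_i\|^2:\ \eta_i\in\mathcal N_i,\ \ \sum_i\eta_i\in G\xi\Big\}$$

is finite. Given $\varepsilon>0$, choose such a tuple with $\sum_i\|\eta_i\|^2\le\mu+\varepsilon$. Put $\eta:=\sum_i\eta_i$ and $\zeta_i:=P_i\eta$.

Fix $i$ and $v\in V_i$. If we replace $\eta_i$ by $\eta_i-\zeta_i+v\zeta_i\in\mathcal N_i$ and keep the other entries, the sum of the tuple becomes $v\eta\in G\xi$. The definition of $\mu$ now gives

$$\|\eta_i\|^2-\varepsilon\le\|\eta_i-\zeta_i+v\zeta_i\|^2 .$$

Take the infimum over $v$. Lemma 12, with $\zeta=\zeta_i$ and $\theta=\eta_i-\zeta_i$, yields

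$$\|\eta_i\|^2-\varepsilon\le\|\eta_i-\zeta_i\|^2+\|\zeta_i\|^2=\|\eta_i\|^2-2\operatorname{Re}\langle\eta_i,\zeta_i\rangle+2\|\zeta_i\|^2 .$$

As $\eta_i\in\mathcal N_i$, we have $\langle\eta_i,\zeta_i\rangle=\langle\eta_i,\eta\rangle$. Thus $\operatorname{Re}\langle\eta_i,\eta\rangle\le\|\zeta_i\|^2+\varepsilon/2$. Summing over $i$,

$$\|\xi\|^2=\|\eta\|^2\le\sum_i\|P_i\eta\|^2+k\varepsilon/2 .$$

Since $\eta\in G\xi$ and $\varepsilon$ was arbitrary, (‡) follows. The last assertion of the theorem holds because $\|g\xi-\xi\|\le2\operatorname{dist}(\xi,\mathcal H^G)$. □

The hypothesis of Theorem B concerns a whole orbit. Balance is what allows us to verify it.

**Lemma 13.** *Let $\rho$ be a continuous unitary representation of a balanced group $G$, and let $\xi$ be a vector. Then*

$$\ell_\xi(g):=\sup_{h\in G}\|\rho(g)\rho(h)\xi-\rho(h)\xi\|$$

*is a continuous length on $G$.*

*Proof.* The function $g\mapsto\|\rho(g)\xi-\xi\|$ is bounded, symmetric and subadditive, and $\ell_\xi(g)$ is its supremum over the conjugacy class of $g$. So $\ell_\xi$ is a length. For $\varepsilon>0$, the neighbourhood $\{g:\|\rho(g)\xi-\xi\|<\varepsilon\}$ contains a conjugation-invariant one, on which $\ell_\xi\le\varepsilon$. □

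The next estimate says that $u_m(b,s)$ almost generates a small subgroup, with an error that is independent of $m$.

**Lemma 14.** *For any length $\ell$ on a group, any elements $b,s$, and all $m\ge1$ and $j\in\mathbb Z$,*

$$\ell\big(u_m(b,s)^j\big)\le2\ell(b)+2|j|\,\ell(s).$$

*Moreover, if $bsb^{-1}=s^{-1}$, then $u_m(b,s)=s^{4m}$.*

*Proof.* Put $p:=sb^2$, $q:=bsb$ and $T:=p^mq^{-m}$, so that $u_m(b,s)=T^2$. We have $bpb^{-1}=q$ and $bqb^{-1}=s^{-1}ps$. Therefore

$$bTb^{-1}=q^m\,s^{-1}p^{-m}s,\qquad\text{while}\qquad T^{-1}=q^mp^{-m}.$$

By $(*)$ these elements are at distance at most $2\ell(s)$. Using $(*)$ again,

$$\ell(T^{2j})=d(T^j,T^{-j})\le d(T^j,bT^jb^{-1})+d(bT^jb^{-1},T^{-j})\le2\ell(b)+2|j|\,\ell(s).$$

If $bsb^{-1}=s^{-1}$, then $b^2$ commutes with $s$ and $q=s^{-1}b^2$. Hence $T=s^{2m}$. □

*Proof of Theorem 4.* Let $G$ be balanced and unitarily representable, and let $U$ be a neighbourhood. A basic neighbourhood in the strong operator topology involves finitely many vectors. Taking a finite direct sum and rescaling, we find a continuous unitary representation $\rho$ on a space $\mathcal H$ and a vector $\xi$ with

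$$\{g:\|\rho(g)\xi-\xi\|<1\}\subseteq U .$$

Let $\ell:=\ell_\xi$ and $V:=\{g:\ell(g)<1/8\}$. This is a neighbourhood by Lemma 13.

Suppose that for some word $w$ none of the neighbourhoods $W_n:=\{g:\ell(g)<1/n\}$ has the required property. Then there are $b_n,b'_n\in V$, $s_n,s'_n\in W_n$ and integers $m_n\ge1$ such that the elements

$$a_n:=u_{m_n}(b_n,s_n),\qquad a'_n:=u_{m_n}(b'_n,s'_n)$$

satisfy $\|\rho(w(a_n,a'_n))\xi-\xi\|\ge1$ for every $n$.

Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$, and regard $\xi$ as a vector in the Hilbert space ultrapower $\mathcal H^\omega$. The sequences $(\rho(a_n))_n$ and $(\rho(a'_n))_n$ define unitary operators $A$ and $A'$ on $\mathcal H^\omega$, and

$$\|w(A,A')\xi-\xi\|\ge1 .$$

Every $g\in\langle A,A'\rangle$ is represented by a sequence $(\rho(g_n))_n$ with $g_n\in G$. For each fixed $j\in\mathbb Z$, Lemma 14 gives

$$\|A^jg\xi-g\xi\|\le\lim_\omega\ell(a_n^j)\le\lim_\omega\Big(\frac14+\frac{2|j|}{n}\Big)=\frac14,$$

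and the same holds for $A'$. Apply Theorem B to the two cyclic subgroups $\langle A\rangle$ and $\langle A'\rangle$. It shows that

$$\|w(A,A')\xi-\xi\|^2\le2\Big(\frac1{16}+\frac1{16}\Big)=\frac14,$$

a contradiction. □

*Proof of Proposition 6.* Let $U_0$ be a neighbourhood in $\Gamma$ as in Definition 5(ii). Suppose that $G$ satisfies the joining law, and let $V$ correspond to $U:=\pi^{-1}(U_0)$. By (a) there are $N$ and $b,b'\in V$ with images $b_N,b'_N$. Let $W$ correspond to the word $w_N$. By (b) there are $m$ and $s,s'\in W$ with images $\lambda_N(\frac1{4m})$ and $\lambda'_N(\frac1{4m})$.

The last part of Lemma 14 shows that $\pi$ maps $u_m(b,s)$ to $\lambda_N(1)$ and $u_m(b',s')$ to $\lambda'_N(1)$. So $w_N(\lambda_N(1),\lambda'_N(1))\in U_0$, contrary to the choice of $U_0$.

If $\pi$ is open, then $\pi(V)$ is a neighbourhood, and (a) and (b) follow from Definition 5. □

We turn to the examples. In the Hamiltonian group we use two rapidly oscillating functions. A small rotation changes the sign of both, whereas their Poisson bracket does not oscillate at all.

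*Proof of Proposition 7.* Choose a Darboux chart identifying an open subset of $M$ with a ball $B\subseteq\mathbb C^d$ about the origin, and let $B'$ be a smaller concentric open ball. Write $z_1=\sqrt{2p}\,e^{iq}$, so that $p,q$ are action-angle coordinates in the first complex variable. Let $f\not\equiv0$ be a smooth real function, independent of $q$, with compact support in $B'\smallsetminus\{z_1=0\}$. Extending by zero, define

$$F_N:=f\cos Nq,\qquad F'_N:=f\sin Nq .$$

Let $h:=\chi(|z|^2)\,p$, where the radial cut-off equals $1$ on $B'$ and has compact support in $B$. The flow of $h$ preserves $B'$, on which it rotates $z_1$ with unit angular speed. Hence $b_N:=\phi_h^{\pi/N}$ changes the sign of both $F_N$ and $F'_N$. By (†) it reverses both of their flows. Also $\|b_N\|\le\frac\pi N\operatorname{osc}h\to0$. We take $b'_N:=b_N$.

Fix the sign of the Poisson bracket by $\{F,F'\}=\frac{d}{dt}\big|_{t=0}F'\circ\phi_F^{-t}$. The Leibniz rule gives

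$$\{F_N,F'_N\}=NK,\qquad\text{where } K:=f\{f,q\}=\pm f\,\partial f/\partial p .$$

The function $K$ is independent of $N$. It has compact support in the chart and is not identically zero, so its flow is nontrivial. After replacing $f$ by a small multiple, we may assume that $\kappa:=\phi_K^1\ne1$.

**Claim.** *For fixed $N$, put $c_t:=\phi_{F_N}^t\phi_{F'_N}^t\phi_{F_N}^{-t}\phi_{F'_N}^{-t}$. Then $d(c_t,\phi_K^{Nt^2})=O(t^3)$ as $t\to0^+$.*

This is the usual commutator formula for flows, which we check in Hofer's metric. By (†), $c_t=\phi_E^1\phi_{E'}^{-1}$ for the autonomous Hamiltonians $E:=tF'_N\circ\phi_{F_N}^{-t}$ and $E':=tF'_N$. The path $\tau\mapsto\phi_E^\tau\phi_{E'}^{-\tau}$, $0\le\tau\le1$, is generated by

$$H_\tau=E-E'\circ\phi_E^{-\tau}=(E-E')\circ\phi_E^{-\tau}.$$

Taylor's formula gives $E-E'=Nt^2K+O(t^3)$ uniformly on $M$. All functions involved are supported in a fixed compact subset of the chart, and $\phi_E^{-\tau}$ moves points by $O(t)$, uniformly in $\tau$. Thus $H_\tau=Nt^2K+O(t^3)$ uniformly as well, and the claim follows from (†).

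Now let $n$ be a positive integer and $t:=(Nn)^{-1/2}$. By the claim and $(*)$,

$$d(c_t^n,\kappa)\le n\,d(c_t,\phi_K^{1/n})=O(n^{-1/2}).$$

For each $N$ choose $n$ so large that $d(c_t^n,\kappa)<\|\kappa\|/(2N)$, and set

$$\lambda_N(\tau):=\phi_{F_N}^{\tau t},\qquad\lambda'_N(\tau):=\phi_{F'_N}^{\tau t},\qquad w_N(x,y):=(xyx^{-1}y^{-1})^n .$$

The elements $w_N(\lambda_N(1),\lambda'_N(1))=c_t^n$ converge to $\kappa$, and all have norm greater than $\|\kappa\|/2$. □

*Proof of Theorem A.* We saw in Section 2 that $\Gamma$ is balanced and Polish. The reversing system of Proposition 7 is also one in $\Gamma$. So (1) follows from Theorem 4 and Proposition 6.

For (2), let $\rho$ be a continuous unitary representation of $\Gamma$, let $\xi$ be a vector, and let $\ell:=\ell_\xi$. Since

$$\lambda_N(\tau)=\lambda_N(\tau/2)\,b_N\,\lambda_N(\tau/2)^{-1}\,b_N^{-1},$$

we have $\ell\le2\ell(b_N)$ on all of $\lambda_N(\mathbb R)$, and likewise on $\lambda'_N(\mathbb R)$. Theorem B, applied to the images of these two subgroups, gives

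$$\big\|\rho\big(w_N(\lambda_N(1),\lambda'_N(1))\big)\xi-\xi\big\|\le4\ell(b_N).$$

The right side tends to zero by Lemma 13, so $\rho(\kappa)\xi=\xi$. As $\xi$ was arbitrary, the kernel of $\rho$ contains $\kappa\neq1$. By Banyaga's theorem it contains $\operatorname{Ham}(M)$, which is dense in $\Gamma$. □

*Proof of Proposition 8.* Consider words $x_1\cdots x_r$ whose letters come from the disjoint union of the two factors, identity letters being allowed. Call a partition of $\{1,\dots,r\}$ *admissible* if

(i) the letters in each block belong to a single factor; and

(ii) it is non-crossing: there are no $i<j<k<l$ with $i,k$ in one block and $j,l$ in another.

The *cost* of a block is the norm of the product of its letters, taken in order. Let $\nu(x_1\cdots x_r)$ be the least total cost of an admissible partition. Since the norm on $D$ is conjugation-invariant and symmetric, $\nu$ is unchanged by cyclic rotation and by inversion of words. It is subadditive under concatenation.

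We check that $\nu$ depends only on the element of $D*D$ represented. An identity letter can be deleted from its block, or inserted as a singleton, without changing the cost. It remains to consider multiplying two adjacent letters of the same factor. After a rotation, assume that they occupy positions $r$ and $1$.

Suppose that these positions lie in different blocks $I\ni1$ and $J\ni r$. By (ii), all of $I$ precedes all of $J$, so the cost of $I\cup J$ is at most the sum of their costs. Merging them preserves (ii). Indeed, if an element of $I$ or $J$ lay between two elements of a third block, then that block would already cross $I$ or $J$. The minimum is therefore attained by a partition with $1$ and $r$ in the same block. These partitions correspond, with equal costs, to the admissible partitions of the word in which the two letters have been multiplied.

Thus $\nu$ is a length on $D*D$, and it extends the norms of the factors. Every non-crossing partition of a nonempty word has a block that is an interval. For a reduced word this block must be a singleton, and so it has positive cost. Hence $\nu$ is a norm.

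Let $y$ and $y'$ be the translations by $1$ in the two factors.

**Claim.** *For all $N\ge1$, $\nu((yy')^N)\ge N+1$.*

Take an admissible partition of this word into $k$ blocks. The product in each block is a positive power of $y$ or $y'$, so the total cost is $k$. There are $2N-k$ positions $i$ that are not last in their block. For each of them, position $i+1$ lies in a different block by (i), and is first in that block by (ii). As this block does not contain position $1$, we get $2N-k\le k-1$. This proves the claim.

In the $N$-th summand of the direct sum, let $\lambda_N,\lambda'_N$ be the translation subgroups of the two factors, let $b_N,b'_N$ be reflections in these factors, and put $w_N(x,x'):=(xx')^N$. Then

$$\|b_N\|=\|b'_N\|=1/N,\qquad\|w_N(\lambda_N(1),\lambda'_N(1))\|\ge(N+1)/N>1,$$

so this is a reversing system. The direct sum is separable, being generated by countably many separable subgroups. Its completion is therefore Polish, and Theorem 4 and Proposition 6 apply to it. □

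*Proof of Theorem 10.* Take the reversing system of Proposition 7 in $\Gamma:=\operatorname{Ham}(\mathbb R^2)$. For each $N$ choose $m_N$ so that $\lambda_N(\frac1{4m})$ and $\lambda'_N(\frac1{4m})$ have norm less than $1/N$ whenever $m\ge m_N$. List all these elements, together with the $b_N$, in one sequence $(g_j)_{j\ge1}$. Then $g_j\to1$.

By the definition of Hofer's norm, $g_j$ can be joined to the identity by a path within the ball of radius $\|g_j\|+1/j$. Concatenating such paths and their reverses gives a continuous map $\gamma:[0,1]\to\Gamma$ with $\gamma(1/j)=g_j$ and $\gamma(0)=1$.

Let $x_j\to x$ in $X$, where the points $x,x_1,x_2,\dots$ are distinct. They form a compact set, on which the function with $x_j\mapsto1/j$ and $x\mapsto0$ is continuous. By Tietze's theorem in the Stone–Čech compactification, it extends to a continuous map $X\to[0,1]$. Composing with $\gamma$, we obtain a continuous homomorphism $\pi:F_b(X)\to\Gamma$ with $\pi(x_jx^{-1})=g_j$.

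As $x_jx^{-1}\to1$, the image of each neighbourhood contains all but finitely many terms of $(g_j)$. So conditions (a) and (b) of Proposition 6 hold. By Theorem 4, $F_b(X)$ is not unitarily representable.

A nondiscrete metrizable space contains a nontrivial convergent sequence. If $X$ is discrete, then so is $F_b(X)$, and its regular representation is an embedding. □

*Proof of Corollary 11.* For a unitary representation $\rho$ we have $\|\rho(vg)\xi-\rho(g)\xi\|=\|\rho(g^{-1}vg)\xi-\xi\|$. So each $\delta_i$ in Theorem B is at most $\sup_{q\in Q}\|\rho(q)\xi-\xi\|$, which gives (1).

For (2), Schoenberg's theorem says that $g\mapsto\exp(-t\|gp-p\|^2)$ is positive definite for every $t>0$; see [BHV08, Appendix C]. Hence there are a unitary representation $\rho_t$ and a unit vector $\xi_t$ with

$$\|\rho_t(g)\xi_t-\xi_t\|^2=2\big(1-e^{-t\|gp-p\|^2}\big).$$

On $Q$ this is at most $2tR^2$. By Theorem B it is at most $4ktR^2$ on all of $G$. Dividing by $2t$ and letting $t\to0$ yields $\|gp-p\|^2\le2kR^2$. □
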